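\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{cite}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ev}{Ev}
\title{On the Covariant Quantization of Electric and Magnetic Charges with a Single Photon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We quantize the electromagnetic field together with any finite number of recoiling point charges, monopoles and dyons, using a single photon. We expand in the inverse masses and keep the charges exact. Renormalized Heisenberg operators are constructed to all orders, in any bounded region of spacetime and near any collision-free motion. They act on a space with positive inner product, satisfy both sets of Maxwell equations and the Lorentz equation, and commute at spacelike separation. Poincar\'e and duality covariance hold order by order, and no Dirac string enters the operators. Covariance therefore does not require the dual photon of the two-potential formalism, even when the monopoles are dynamical. The series are formal, and pair creation is not included.
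\end{abstract}

\section{Introduction}

Electric and magnetic charges enter Maxwell's equations symmetrically, and it has been known since Dirac's work of 1931 \cite{dirac31} that quantum mechanics can accommodate both. Keeping relativistic covariance when the field itself is quantized has proved harder. Weinberg \cite{weinberg} found that the exchange of one photon between an electric and a magnetic current is not Lorentz invariant. The field theories of Schwinger \cite{schwinger} and Zwanziger \cite{zwanziger} accordingly contain a string or a fixed vector, on which their Feynman graphs depend \cite{milton}. The two potentials of Cabibbo and Ferrari \cite{cabibbo} offer another route. Anwar \cite{anwar} quantized them by the Gupta--Bleuler method and obtained a positive Hilbert space containing a photon and a dual photon. Azevedo, Del Cima, Dias and Pereira \cite{azevedo} then proved that the $U(1)\times U(1)$ theory with fermions is renormalizable to all orders. This theory is covariant, but it has twice the observed number of polarizations, and in it a monopole exerts no Lorentz force on an electric charge.

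We show here that one photon, the Lorentz force and order-by-order covariance can be had together, for dynamical quantum particles and with all ultraviolet divergences removed. The idea is that a displacement of a worldline couples to the field strength and needs no potential. We therefore solve the field exactly for arbitrary prescribed worldlines, and then quantize the worldlines with a regulator that respects unitarity, causality and the Poincar\'e group. The expansion parameters are the inverse masses, so the charges may be as large as Dirac's condition demands. Our setting is that of a fixed number of heavy spinless particles that do not collide. Section~2 prepares the classical ingredients. Section~3 carries out the quantization, and ends with the full statement of the result and its relation to earlier work.

\section{Moving monopoles}

We take $\hbar=c=1$, the metric $(-,+,+,+)$ and $\varepsilon_{0123}=-1$. For two-forms we write
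\begin{equation}
(*w)_{\mu\nu}=\tfrac12\varepsilon_{\mu\nu\rho\sigma}w^{\rho\sigma},\qquad
(\dv w)^\mu=\partial_\nu w^{\mu\nu},\qquad
\langle w,w'\rangle=\tfrac12\int d^4z\,w_{\mu\nu}w'^{\mu\nu}.
\end{equation}
The map $*$ is symmetric for this pairing, $**=-1$, and $\langle dA,w\rangle=\int A\cdot\dv w$. Particle $i=1,\dots,N$ has mass $m_i>0$, charges $(e_i,g_i)$ and a smooth future-directed timelike worldline $X_i(\tau)$. With
\begin{equation}
Q_i=e_i+g_i*,\qquad \bar Q_i=e_i-g_i*,\qquad
J[X](z)=\int d\tau\,\dot X(\tau)\,\delta^{4}(z-X(\tau)),
\end{equation}
the equations to be quantized are
\begin{equation}\label{classical}
\dv F=\sum_i e_iJ[X_i],\qquad
\dv *F=\sum_i g_iJ[X_i],\qquad
m_i\ddot X_{i\mu}=(Q_iF)_{\mu\nu}\dot X_i^\nu .
\end{equation}

Let $D_R$ and $D_A$ be the retarded and advanced inverses of $-\Box$, and put $D_s=\frac12(D_R+D_A)$ and $D_a=\frac12(D_R-D_A)$. For each of these kernels we define
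\begin{equation}
R_\bullet=d\,D_\bullet\dv,\qquad L_\bullet[X]=d\,D_\bullet J[X].
\end{equation}
The operator $R_s$ is symmetric and $R_a$ is antisymmetric. On two-forms one has $d\dv-*\,d\dv *=-\Box$. This gives $*R_s+R_s*=*$ and $*R_a+R_a*=0$, that is,
\begin{equation}\label{anti}
R_sQ_i=\bar Q_iR_s+g_i*,\qquad R_aQ_i=\bar Q_iR_a .
\end{equation}
We use the following classical facts \cite{dirac38}. The field $L_a[X]$ is regular on the worldline and vanishes when $X$ is straight. On the worldline it gives the radiation reaction, which in proper time is the local expression
\begin{equation}\label{ald}
L_a[X]_{\mu\nu}\dot X^\nu=\frac{1}{6\pi}\big(\dddot X_\mu-\ddot X^2\dot X_\mu\big).
\end{equation}

The retarded field of particle $j$ is $\bar Q_jL_R[X_j]$, so its action on particle $i$ is governed by
\begin{equation}\label{QQ}
Q_i\bar Q_j=(e_ie_j+g_ig_j)+(g_ie_j-e_ig_j)*.
\end{equation}
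The Lagrangians of \cite{anwar,azevedo} couple $e_i$ and $g_i$ minimally to two independent Maxwell fields, and so produce only the first term. We shall keep both.

We now look for a phase whose variation gives these forces. Fix pairwise disjoint timelike straight lines $Y_i(\tau)$, and disjoint convex open tubes around them. A configuration $X$ is called admissible if each $X_i$ stays in its tube and equals $Y_i$ outside a compact interval. The segments from $Y_i(\tau)$ to $X_i(\tau)$ sweep out a compact surface $\sigma_i$ inside the tube, as in \cite{cownden}. We regard it as a distributional two-form, oriented so that $\dv\sigma_i=J[X_i]-J[Y_i]$. A variation $\delta X_i$ defines a two-form $\pi_i$, supported on the worldline itself, by
\begin{equation}
\langle\pi_i,B\rangle=\int d\tau\,B_{\mu\nu}(X_i)\,\delta X_i^\mu\dot X_i^\nu .
\end{equation}
Stokes' theorem gives $\delta J[X_i]=\dv\pi_i$, and $\delta\langle\sigma_i,B\rangle=\langle\pi_i,B\rangle$ whenever $B$ is closed in the tube. For a real test two-form $w$, which will serve as the source of the field, we set
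\begin{align}
\Gamma={}&\tfrac12\langle w,R_sw\rangle+\sum_i\langle w,\bar Q_iL_s[X_i]\rangle\nonumber\\
&+\sum_{i<j}\Big(\langle\sigma_i,Q_i\bar Q_jL_s[X_j]\rangle+\langle\sigma_j,Q_j\bar Q_iL_s[Y_i]\rangle\Big).
\end{align}
Each field in the second line is smooth and closed in the tube where it is integrated. When $X_j$ is varied, the first term of that line changes by
\begin{equation}
\langle\sigma_i,Q_i\bar Q_jR_s\pi_j\rangle
=\langle\pi_j,R_sQ_i\bar Q_j\sigma_i\rangle
=\langle\pi_j,Q_j\bar Q_i(L_s[X_i]-L_s[Y_i])\rangle .
\end{equation}
Here the contact term of \eqref{anti} has dropped out because the tubes are disjoint. The variation of the second term cancels $L_s[Y_i]$, and we are left with
\begin{equation}\label{dGamma}
\delta\Gamma=\Big\langle\delta w,\,R_sw+\sum_j\bar Q_jL_s[X_j]\Big\rangle
+\sum_i\Big\langle\pi_i,\,R_s\bar Q_iw+\sum_{j\ne i}Q_i\bar Q_jL_s[X_j]\Big\rangle .
\end{equation}

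\section{Field and particle quantization}

We keep a single Gupta--Bleuler sector. Its physical space is the Fock space $\mathcal F$ of two transverse polarizations. From now on $F$ denotes the free field strength on $\mathcal F$, and $F(w)=\langle w,F\rangle$. It obeys $\dv F=\dv *F=0$ and
\begin{equation}\label{free}
\langle0|F(w)F(w')|0\rangle=\langle w,dD_+\dv w'\rangle,\qquad
[F(w),F(w')]=-2\ii\langle w,R_aw'\rangle,
\end{equation}
with $D_+(z)=(4\pi^2)^{-1}[\mathbf z^2-(z^0-\ii0)^2]^{-1}$. Like $R_a$, the operator $dD_+\dv$ anticommutes with $*$.

Let $J_\rho[X]$ be the current with a smooth compactly supported weight $\rho(\tau)$ inserted. A null vector is never orthogonal to $\dot X$, so repeated integration by parts shows that the Fourier transform of $J_\rho[X]$ decreases rapidly on the light cone. Hence $D_+J_\rho[X]$ is smooth. Since $\dv\sigma_i=J_\rho[X_i]-J_\rho[Y_i]$ for a suitable $\rho$, the operator $F(Q_i\sigma_i)$ has a rapidly decreasing one-photon wave function. We can thus define, without any cutoff, the unitary operator
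\begin{equation}
S_0(X,w)=e^{\ii\Gamma}e^{\ii F(P)},\qquad P=w+\sum_iQ_i\sigma_i .
\end{equation}
By \eqref{free}, $-\ii S_0^\dagger\delta S_0=\delta\Gamma+F(\delta P)+\langle\delta P,R_aP\rangle$. By \eqref{anti}, $R_aP=R_aw+\sum_j\bar Q_jL_a[X_j]$. Adding \eqref{dGamma}, we find
\begin{align}\label{force}
-\ii S_0^\dagger\delta S_0={}&\Big\langle\delta w,\,F+R_Rw+\sum_j\bar Q_jL_R[X_j]\Big\rangle\nonumber\\
&+\sum_i\Big\langle\pi_i,\,Q_iF+R_R\bar Q_iw+\sum_{j\ne i}Q_i\bar Q_jL_R[X_j]+(e_i^2+g_i^2)L_a[X_i]\Big\rangle .
\end{align}
The first line is the total field, and the second is the Lorentz force with radiation reaction. Both are retarded and manifestly covariant. Neither contains $\sigma_i$ or $Y_i$.

All the operators below belong to the algebra $\mathcal W$ generated by two families. The first consists of the Weyl operators with rapidly decreasing wave functions. The second consists of the Wick products ${:}F(z_1)\cdots F(z_n){:}$, smeared with compactly supported distributions whose wave front set contains no $n$-tuple of covectors lying all in the closed forward cone or all in the closed backward cone. Such Wick products have a common invariant dense domain and multiply by Wick's theorem \cite{df,hw}. This is proved there for a scalar field, from the wave front set of the two-point function, and the proof applies to each component of $F$. Conjugation by one of the Weyl operators only shifts $F$ by a smooth solution.

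We next let the particles move. We use the proper-time description \cite{stueckelberg}, with variables $x_i^\mu(\tau)$ and free action $\sum_i\frac12m_i\int\dot x_i^2\,d\tau$. As in causal perturbation theory \cite{eg}, the interaction is first localized. We choose smooth compactly supported functions $\chi_i(\tau)$ and put
\begin{equation}\label{S}
X_i=Y_i+\chi_i\,(x_i-Y_i),\qquad
S=S_0(X,w)\exp\Big(\ii\sum_i\int d\tau\,\big[k_i\cdot x_i+a_i(X_i)\cdot\dot X_i\big]\Big),
\end{equation}
for those $x$ that make $X$ admissible. The test functions $k_i(\tau)$ and the test one-forms $a_i(z)$ are sources for the positions and the currents. The pair $(Y,\chi)$ will be called the switching. It preserves both charge conservation laws, and we show later that it is unobservable.

For a variation $c$ of one of $x_i,k_i,w,a_i$, let $\partial_c$ be the corresponding derivative and put $f_c=-\ii S^\dagger\partial_cS$. We assign to $c$ a compact subset $\loc c$ of spacetime. It is $X_i(\supp c)$ in the first two cases and $\supp c$ in the other two. Equations \eqref{force} and \eqref{ald} show that
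\begin{equation}\label{ret}
S^\dagger S=1,\qquad
\partial_{c'}f_c=0\quad\text{if $\loc c'$ does not meet the causal past of $\loc c$.}
\end{equation}
The condition on $c,c'$ is open in $x$, so all further derivatives of $\partial_{c'}f_c$ vanish as well. Our task is to preserve \eqref{ret} when $x$ is quantized.

Let $\alpha=(i,\mu,\tau)$ and $\beta=(j,\nu,\tau')$, let $\partial_\alpha=\delta/\delta x_i^\mu(\tau)$, and let repeated indices be summed and integrated. With a fixed scale $\tau_0>0$, we introduce the analytically regularized kernels
\begin{equation}\label{G}
G_\lambda^{\alpha\beta}=-\frac{\delta_{ij}\eta^{\mu\nu}}{2m_i\tau_0^{\lambda}}\big(\ii(\tau-\tau')+0\big)^{1+\lambda},\qquad
G_{F,\lambda}^{\alpha\beta}=-\frac{\delta_{ij}\eta^{\mu\nu}}{2m_i\tau_0^{\lambda}}\big(\ii|\tau-\tau'|\big)^{1+\lambda},
\end{equation}
and the operator $\Delta_\lambda=\frac12G_{F,\lambda}^{\alpha\beta}\partial_\alpha\partial_\beta$. At $\lambda=0$ the first kernel is smooth. It defines an associative product of $\mathcal W$-valued functionals, as formal series in the $1/m_i$:
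\begin{equation}\label{star}
A\star B=A\exp\big(\overleftarrow{\partial}_{\!\alpha}G_0^{\alpha\beta}\overrightarrow{\partial}_{\!\beta}\big)B .
\end{equation}
This product gives the free commutator $[x_i^\mu(\tau),x_j^\nu(\tau')]_\star=\ii\delta_{ij}\eta^{\mu\nu}(\tau'-\tau)/m_i$. By Wick's theorem the evolution operator of the full system should be $e^{\Delta_0}S$. That expression diverges, since $|\tau-\tau'|$ is not smooth where the derivatives of $S$ are singular.

Consider first a large real $\lambda$. Each derivative of $S$ is a compactly supported distribution of finite order, whose values are operators on the common domain of all powers of the photon number. At a given order in $1/m$ we can take $\lambda$ so large that the kernels \eqref{G} are as differentiable as needed, and vanish at $\tau=\tau'$ with all the derivatives that occur. All contractions then exist, and integrals may be split at $\tau=\tau'$.

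Suppose that $S$ satisfies \eqref{ret} for a product, written as juxtaposition, which is local in $x$ and obeys the Leibniz rule. For a real formal parameter $\kappa$ with $\kappa^2=0$ we define
\begin{equation}
A\circ B=AB+\kappa\,G_\lambda^{\alpha\beta}\partial_\alpha A\,\partial_\beta B,\qquad S'=(1+\kappa\Delta_\lambda)S .
\end{equation}
The new product is compatible with the adjoint, because the complex conjugate of $G_\lambda^{\alpha\beta}$ is $G_\lambda^{\beta\alpha}$. Using $\partial_\alpha S=\ii Sf_\alpha$, we get for any functional $O$
\begin{align}
S'^\dagger\circ(1+\kappa\Delta_\lambda)(SO)&=O+\kappa\Big[CO+\Delta_\lambda O+\ii(G_{F,\lambda}-G_\lambda)^{\alpha\beta}f_\alpha\,\partial_\beta O\Big],\label{step}\\
C&=S^\dagger\Delta_\lambda S+(\Delta_\lambda S)^\dagger S+G_\lambda^{\alpha\beta}f_\alpha f_\beta .
\end{align}
For $\tau>\tau'$ on the same worldline, \eqref{ret} gives $\partial_\alpha f_\beta=0$, and hence $S^\dagger\partial_\alpha\partial_\beta S=-f_\alpha f_\beta$. The first term of $C$ is therefore minus the part $\tau>\tau'$ of the third term. The second term is its adjoint, which is minus the part $\tau<\tau'$. Thus $C=0$, and the choice $O=1$ shows that $S'$ is unitary for $\circ$.

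For $O=f_c$ the left side of \eqref{step} is $f'_c=-\ii S'^\dagger\circ\partial_cS'$. Let $\loc c'$ miss the causal past of $\loc c$. The only term of $\partial_{c'}f'_c$ that does not contain $\partial_{c'}f_c$ is
\begin{equation}
\ii\kappa\,(G_{F,\lambda}-G_\lambda)^{\alpha\beta}\,(\partial_{c'}f_\alpha)\,(\partial_\beta f_c).
\end{equation}
On the support of the last factor, the point labelled $\beta$ lies in the causal past of $\loc c$. On the support of the kernel, $\alpha$ precedes $\beta$ on the same worldline. On the support of the middle factor, $\loc c'$ meets the causal past of $\alpha$. These three conditions contradict the choice of $c'$, so the term vanishes. Hence $S'$ again satisfies \eqref{ret}. Repeating the step with independent pairs $(\kappa_l,\lambda_l)$, $l=1,\dots,n$, we conclude that for large real $\lambda_l$
\begin{equation}\label{reg}
\exp\Big(\sum_l\kappa_l\Delta_{\lambda_l}\Big)S
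\quad\text{satisfies \eqref{ret} for the product \eqref{star} with}\quad
G_0\to\sum_l\kappa_lG_{\lambda_l}.
\end{equation}

To continue these identities to $\lambda=0$ we need the Feynman rules. Write $S=e^{\mathcal G}\,{:}e^{\ii F(P)}{:}$, with $\mathcal G$ a complex number depending on $x$ and the sources. By a vertex we mean a single integral along a worldline, with a smooth compactly supported coefficient and some factors $\delta x$ and $\delta\dot x$. Since $\partial_\alpha F(P)=\chi_i(Q_iF)_{\mu\nu}(X_i)\dot X_i^\nu$, every $x$-derivative of $F(P)$ is a sum of vertices with one photon leg. For $i\ne j$, equations \eqref{dGamma} and \eqref{free} give the mixed variation
\begin{equation}\label{prop}
\delta_i\delta_j\mathcal G=-\langle\pi_i,Q_i\bar Q_j\,dD_F\dv\pi_j\rangle,\qquad D_F=\operatorname{Re}D_+-\ii D_s .
\end{equation}
This is the exchange of one photon between any two dyons, with the ordinary Feynman propagator $D_F$. When only $X_i$ is varied, every term of $\delta\mathcal G$ integrates a smooth field along $X_i$, apart from the variation of the self-energy
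\begin{equation}
\frac{e_i^2+g_i^2}{8\pi^2}\int d\tau\,d\tau'\,\rho(\tau)\rho(\tau')\,
\frac{\dot X_i(\tau)\cdot\dot X_i(\tau')}{-V(\tau,\tau')^2}\,\Pf\frac1{(\tau-\tau')^2},\qquad
V=\frac{X_i(\tau)-X_i(\tau')}{\tau-\tau'} .
\end{equation}
Here $\Pf$ is Hadamard's finite part. We have used that $D_+$ restricts on a timelike curve to $(4\pi^2V^2)^{-1}(\tau-\tau'-\ii0)^{-2}$, where $V$ is smooth and timelike. Each variation of $V$ brings one more inverse power of $\tau-\tau'$. The $x$-derivatives of $\mathcal G$ are therefore finite sums of single vertices and of pairs of vertices. The two vertices of a pair are joined, up to a smooth factor, by
\begin{equation}\label{lines}
\Pf(\tau-\tau')^{-p}\quad(i=j)\qquad\text{or}\qquad
(\partial\cdots\partial D_F)\big(X_i(\tau)-X_j(\tau')\big)\quad(i\ne j).
\end{equation}
We call these self lines and exchange lines. Derivatives with respect to the sources add only smooth factors and smoothly smeared fields.

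Now take a product $\Phi_1\cdots\Phi_r$, in which each factor is $S$, $S^\dagger$ or a derivative of one of them. We split the regulators into blocks $I_0,I_1,\dots,I_r$. For $l\in I_b$ with $b\ge1$ we apply $\Delta_{\lambda_l}$ to $\Phi_b$, with $\ii$ replaced by $-\ii$ if the factor comes from $S^\dagger$. For $l\in I_0$ we join two different factors by $G_{\lambda_l}$. By Wick's theorem the result is a finite sum of graphs. Contractions with the exponentials give smooth coefficients, and lines from a vertex to itself vanish for large $\lambda$. The integrand of a graph is thus a test function times $T_\lambda E_\lambda$. Here $T_\lambda$ collects the self lines and the lines $G_{F,\lambda_l}$. The factor $E_\lambda$ collects the exchange lines and all the lines, $D_+$ or $G_{\lambda_l}$, between different factors.

The poles come from $T_\lambda$. No two self lines share a vertex. For large $\operatorname{Re}\lambda_l$ we may therefore write each of them as a constant times a derivative of $\log|\tau-\tau'|$ and integrate by parts. In each factor and on each worldline, we divide the domain according to the order of the vertices and the order by size of the gaps between them. We write the $h$-th largest gap as $y_1y_2\cdots y_h$, with $0\le y_h\le1$ for $h\ge2$. Every distance between two vertices becomes a monomial in $y$ times a smooth positive function. We obtain integrals of smooth functions against
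\begin{equation}
\prod_h y_h^{\Lambda_h+n_h}(\log y_h)^{p_h},
\end{equation}
where $n_h$ is an integer and $\Lambda_h$ is a sum of regulators from one block. If this sum is empty, then $n_h\ge0$. Taylor expansion at $y_h=0$ continues $T_\lambda$ meromorphically to all $\lambda$. Near the origin its poles lie only on the hyperplanes
\begin{equation}\label{poles}
\sum_{l\in I}\lambda_l=0,\qquad \emptyset\ne I\subset I_b\ \text{ for a single } b\ge1 .
\end{equation}

We must check that multiplication by $E_\lambda$ is allowed and adds no poles. At a given point of the integration domain, call a cluster a maximal set of vertices with the same factor, the same worldline and the same $\tau$. Near this point $T_\lambda$ is a smooth function times a distribution that is invariant under separate translations of the clusters. The components of any covector in its wave front set therefore sum to zero on every cluster.

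A singular line of $E_\lambda$ contributes a covector with nonzero components of opposite signs at its two ends. For photon lines this holds because the singular covectors of $D_+$ are null and the worldlines are timelike. For lines between different factors, both $D_+$ and $G_\lambda$ are boundary values from the lower half plane of the time difference. The sign at the left factor is thus always the same, and we call it positive. A singular exchange line joins two distinct lightlike separated points, since the worldlines are disjoint. Its positive end is the later one in $S$ and the earlier one in $S^\dagger$.

List the clusters by factor from left to right, and within a factor by decreasing $X^0$ for $S$ and by increasing $X^0$ for $S^\dagger$. The positive end of every singular line then comes strictly before its negative end. Consequently, any nonempty sum of line covectors has a strictly positive total on the first cluster it touches and a strictly negative total on the last. Such a sum cannot vanish, and it cannot cancel a covector of $T_\lambda$.

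H\"ormander's theorem states that distributions can be multiplied when their singular covectors at a point cannot add to zero, and that the singular covectors of the product are among these sums \cite[Theorem 8.2.10]{hormander}. So $T_\lambda E_\lambda$ exists. Its wave front set contains no nonzero covector whose components are all $\ge0$ or all $\le0$. Covectors on the uncontracted photon legs that lie all in one closed light cone would pull back to exactly such a covector. The graph therefore belongs to $\mathcal W$.

On spaces of distributions with prescribed wave front cones, pull-back and push-forward are continuous and the product is hypocontinuous \cite{bdh}. These operations thus preserve holomorphic and smooth dependence on parameters. The kernel $G_\lambda$ is entire in such a space, since its Fourier transform is supported in a half-line with locally uniform polynomial bounds. We conclude that \emph{every contracted product is meromorphic in $\lambda$ with values in $\mathcal W$, is smooth in any parameters on which $x$ and the sources depend, and has near $\lambda=0$ only the poles \eqref{poles}.}

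We remove the poles with Speer's evaluator \cite{speer}. Choose small radii with $r_h>r_1+\dots+r_{h-1}$. Let $\Ev\varphi$ be the mean of $\varphi(\lambda_1,\dots,\lambda_n)$ over the torus $|\lambda_{s(h)}|=r_h$, averaged over all permutations $s$. These tori avoid the poles, and by Cauchy's theorem the mean does not depend on the radii. The map $\Ev$ is linear, commutes with complex conjugation, and gives $\varphi(0)$ when $\varphi$ is holomorphic.

For a product of functions of separate blocks, the mean over a torus factorizes, and each factor depends only on the order of the radii within its block. Hence $\Ev$ factorizes on such products. A function with the poles \eqref{poles} is a convergent sum of such products, by Taylor expansion of its numerator. On our graphs, $\Ev$ therefore sets $\lambda_l=0$ for $l\in I_0$ and acts separately on each of $\Phi_1,\dots,\Phi_r$. We define
\begin{equation}\label{Shat}
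\hat S=\sum_{n\ge0}\frac1{n!}\Ev\big(\Delta_{\lambda_1}\cdots\Delta_{\lambda_n}S\big),\qquad
\hat f_c=-\ii\,\hat S^\dagger\star\partial_c\hat S .
\end{equation}

Take the coefficient of $\kappa_1\cdots\kappa_n$ in either of the identities \eqref{reg}. It is a sum over the assignments of each $l$ to the left factor, to the right factor, or to a line between them. It vanishes for large real $\lambda$, and hence identically. Applying $\Ev$ turns it into $n!$ times the term of order $n$ in the corresponding identity for $\hat S$ and $\star$. We have thus proved, to all orders,
\begin{equation}\label{rethat}
\hat S^\dagger\star\hat S=1,\qquad
\partial_{c'}\hat f_c=0\quad\text{if $\loc c'$ does not meet the causal past of $\loc c$.}
\end{equation}
The leading term of $\hat S$ is invertible, so $\hat S\star\hat S^\dagger=1$ as well, and the $\hat f_c$ are Hermitian.

The Heisenberg operators $\hat F$, $\hat J_i$ and $\hat x_i$ are defined as the $\hat f_c$ for variations of $w$, $a_i$ and $k_i$, taken at vanishing sources and on the free motions $x_i(\tau)=q_i+u_i\tau$. Here $(q,u)$ ranges over a small neighbourhood $U$ of the data of $Y$. On these motions \eqref{star} becomes the Moyal product with $[q_i^\mu,m_iu_i^\nu]_\star=\ii\eta^{\mu\nu}$. The operators act by $\star$-multiplication on the $\mathcal F$-valued series that they generate from $\psi(q,u)|0\rangle$, with $\psi\in C_c^\infty(U)$. The inner product is
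\begin{equation}\label{inner}
(\Psi,\Psi')=\int_U dq\,du\,\langle\Psi(q,u)|\Psi'(q,u)\rangle_{\mathcal F}.
\end{equation}
The Moyal corrections to a product are total derivatives, so $(\Psi,A\star\Psi')=(A^\dagger\star\Psi,\Psi')$. For $\Psi\ne0$ the first nonzero coefficient of $(\Psi,\Psi)$ is positive, which is the meaning of positivity for formal series.

The remaining properties follow from \eqref{Shat} and \eqref{rethat}. Equality of the mixed derivatives of $\hat S$ gives
\begin{equation}\label{glz}
[\hat f_{c'},\hat f_c]_\star=\ii\big(\partial_{c'}\hat f_c-\partial_c\hat f_{c'}\big).
\end{equation}
The right side vanishes at every $(q,u)$ for which $\loc c$ and $\loc c'$ are spacelike separated. In particular $\hat F$ and the $\hat J_i$ are local fields, including in regions crossed by the particles.

For a test one-form $\xi$, equation \eqref{force} shows that at vanishing sources the variations $\delta w=d\xi$ and $\delta a_i=e_i\xi$ give the same derivative of $S$ for all $x$. The same is true of $\delta w=*d\xi$ and $\delta a_i=g_i\xi$, while an exact $\delta a_i$ gives zero. The map $S\mapsto\hat S$ is linear, and therefore
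\begin{equation}\label{maxwell}
\dv\hat F=\sum_ie_i\hat J_i,\qquad \dv *\hat F=\sum_ig_i\hat J_i,\qquad \partial_\mu\hat J_i^\mu=0 .
\end{equation}

For the positions, differentiation in $k$ multiplies $S$ by $\ii k_\beta x^\beta$. At most one line ends on this factor, and $G_{F,\lambda}^{\alpha\beta}k_\beta$ is smooth in $\tau$ and holomorphic near $\lambda=0$. Hence
\begin{equation}
-\ii\partial_k\hat S=\hat S\,k_\beta x^\beta+\partial_\alpha\hat S\,G_{F,0}^{\alpha\beta}k_\beta
=\hat S\star\big[k_\beta x^\beta+\ii\hat f_\alpha(G_{F,0}-G_0)^{\alpha\beta}k_\beta\big].
\end{equation}
Inserting \eqref{G}, we obtain
\begin{equation}\label{lorentz}
\hat x_i(\tau)=q_i+u_i\tau+\frac1{m_i}\int_{-\infty}^\tau d\tau'\,(\tau-\tau')\hat f_i(\tau'),\qquad
m_i\frac{d^2\hat x_i}{d\tau^2}=\hat f_i(\tau),
\end{equation}
as distributions in $\tau$. Where $\chi_i=1$, the operator $\hat f_i(\tau)$ is the renormalized form of the Lorentz force in \eqref{force}.

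As a check, take two straight lines with unit velocities, $\gamma=-u_1\cdot u_2>1$ and impact vector $b$. At leading order the second term of \eqref{QQ} contributes the force
\begin{equation}
(g_1e_2-e_1g_2)\,\frac{\varepsilon_{\mu\nu\rho\sigma}u_1^\nu u_2^\rho b^\sigma}{4\pi\,[b^2+(\gamma^2-1)\tau^2]^{3/2}} .
\end{equation}
Its integral over $\tau$ has magnitude $|g_1e_2-e_1g_2|/2\pi|b|$. This is the classical impulse between a charge and a monopole, which the two-photon theory lacks.

It remains to show that the switching is unobservable, since otherwise the lines $Y_i$ would simply take the place of Zwanziger's fixed vector. We adapt the argument of Brunetti and Fredenhagen \cite{bf}. Let $\mathcal K$ be a compact region of spacetime. We call the switching adapted to $\mathcal K$ if two conditions hold. First, $\chi_i=1$ near an interval $[\tau_-,\tau_+]$. Second, for $(q,u)\in\overline U$ the points $X_i(\tau)$ lie outside the causal future of $\mathcal K$ when $\tau\le\tau_-$, and outside its causal past when $\tau\ge\tau_+$. For any $\mathcal K$ and $Y$ this is achieved by taking a long interval and a small $U$.

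Consider a smooth family $(Y^t,\chi^t)$ of switchings adapted with the same interval, and sources located in $\mathcal K$. Two functionals $S$ with the same $f_c$ differ by a constant unitary factor on the left, which cancels in $\hat f_c$. By \eqref{force}, the $f_c$ involve only compact portions of the worldlines. For small $t$ we may therefore cut off $Y^t-Y^0$ at large $|\tau|$, and use the single functional $S_0$ built on $Y^0$.

The deformation of $X$ vanishes on $[\tau_-,\tau_+]$, so we can give its early and late parts independent parameters $t_-$ and $t_+$. These are two more variations, located on the early and late parts of the worldlines. They obey \eqref{ret} by \eqref{force}, and the derivation of \eqref{rethat} applies to them unchanged. For $\loc c\subset\mathcal K$ it gives $\partial_{t_+}\hat f_c=0$ and $\partial_c\hat f_{t_-}=0$. Equation \eqref{glz} then yields
\begin{equation}\label{inner2}
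\partial_t\hat f_c=-\ii[\hat f_{t_-},\hat f_c]_\star,\qquad
\hat f_c(t)=Z_t^\dagger\star\hat f_c(0)\star Z_t,\qquad
Z_t=\hat S(0,0)^\dagger\star\hat S(t,0),
\end{equation}
where the arguments of $\hat S$ are $(t_-,t_+)$. The unitary $Z_t$ is the same for all the operators in $\mathcal K$. A finite deformation is a succession of such steps.

A proper orthochronous Poincar\'e transformation $\Lambda$, represented on $\mathcal F$ by $\mathcal U(\Lambda)$, acts on functionals as
\begin{equation}
A(x)\ \mapsto\ \mathcal U(\Lambda)A(\Lambda^{-1}x)\,\mathcal U(\Lambda)^\dagger .
\end{equation}
The action on $x$ is affine and the kernels \eqref{G} are proportional to $\eta^{\mu\nu}$, so this map commutes with $\Delta_\lambda$, $\Ev$ and $\star$. By \eqref{force}, it sends each Heisenberg operator of the switching $(Y,\chi)$ to the transformed operator of the switching $(\Lambda Y,\chi)$.

On free motions, a one-parameter group of these maps has a generator $H_0$. It is the sum of the photon generator and the appropriate components of $\sum_im_iu_i$ and $\sum_im_i\,q_i\wedge u_i$. These functions are at most quadratic, so their Moyal commutators have no higher corrections. Let $\hat O$ be a Heisenberg operator located in the interior of $\mathcal K$, and let $\delta\hat O$ be its geometric variation at fixed switching. Differentiating and using \eqref{inner2}, we get $\ii[H_0,\hat O]_\star=\delta\hat O-\ii[\hat f_{t_-},\hat O]_\star$, that is,
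\begin{equation}\label{gen}
\delta\hat O=\ii[\hat H,\hat O]_\star,\qquad \hat H=H_0+\hat f_{t_-}.
\end{equation}
Translations, rotations and boosts thus have Hermitian generators within one and the same interacting theory.

The same argument applies to the shift $x_i(\tau)\to x_i(\tau+t)$ of a single particle. Indeed, \eqref{G} depends only on $\tau-\tau'$, and \eqref{force} does not depend on the parametrization. Here $H_0=\frac12m_iu_i^2$, so $-2m_i\hat H$ is the interacting squared rest mass, which the proper-time description treats as a variable. By \eqref{gen} it commutes with $\hat F$ and with all the currents, so these observables cannot change it.

Finally, the rotation $F\to e^{\theta*}F$ is implemented on $\mathcal F$ by the helicity operator. Combined with $Q_i\to Q_ie^{-\theta*}$, it leaves the force in \eqref{force} unchanged at $w=0$ and multiplies the total field by $e^{\theta*}$. By linearity of \eqref{Shat}, it leaves $\hat x_i$ and $\hat J_i$ unchanged and sends $\hat F$ to $e^{\theta*}\hat F$. We have established the following result.

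\medskip
\noindent\textit{Let the masses $m_i>0$ and the charges $(e_i,g_i)$ be arbitrary. For every compact region $\mathcal K$ and every family of disjoint timelike straight lines, there is a phase-space neighbourhood $U$ of these lines on which \eqref{Shat} defines operators $\hat F$, $\hat J_i$, $\hat x_i$ in $\mathcal K$. They are formal series in the $1/m_i$, finite at each order and exact in the charges. To all orders:}
\begin{enumerate}\itshape
\item They are Hermitian for the positive inner product \eqref{inner}, and the only field quanta are the two polarizations of one photon.
\item They satisfy the Maxwell equations \eqref{maxwell} and the Lorentz equation \eqref{lorentz}, with both terms of \eqref{QQ}.
\item They commute at spacelike separation.
\item Smooth deformations of the adapted switching change them only by a common unitary transformation.
\item They are Poincar\'e covariant, with the generators \eqref{gen}, and covariant under duality rotations.
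\end{enumerate}

The dual photon of \cite{anwar,azevedo} is thus a consequence of giving each current its own four-vector potential, and covariance alone does not call for it. There is no conflict with Weinberg's result \cite{weinberg}, which concerns an amplitude between two vector currents. The exchange \eqref{prop} takes place between the two-forms $\pi_i$, which the motion of the particles supplies without any outside choice. Dirac's condition was not needed, because each order explores only a neighbourhood of a given motion. It is the global requirement that carrying one worldline around another leave the phase unchanged \cite{dirac31,dirac48}. Since the charges are not expansion parameters, $g_ie_j-e_ig_j\in2\pi\mathbb Z$ can be imposed on every term of our series.

Covariance with one photon has been approached in several ways before. Brandt, Neri and Zwanziger \cite{bnz}, and later Lechner and Marchetti \cite{lechner}, derived string independence from formal sums over closed trajectories, using Dirac's condition. The string was shown to drop out of eikonal cross sections in \cite{gamberg}, and to enter only a phase after soft resummation in \cite{terning}. Aggarwal, Chakrabarti and Raman \cite{aggarwal} obtained covariant field-strength rules from Sen's action, for two-form sources whose dynamics is not constructed there. Our tools also have clear precedents. Strings ending on a reference worldline were used classically by Cownden and Frey \cite{cownden}. Worldline fluctuations were quantized for electric charges in \cite{johnson} and for gravitating bodies in \cite{mogull}, and Kim \cite{kim} wrote their vertices in terms of the field strength alone. The subtraction method is that of \cite{speer}, and the definition of interacting fields is that of causal perturbation theory \cite{eg,bf,df}. To our knowledge, what is new is a renormalized operator theory of mutually interacting charges and monopoles in which positivity, locality and Poincar\'e covariance are proved at every order. We have not proved that the series converge or that the energy is bounded below, and we have not taken the infinite-time limit. Collisions, bound states and pair creation lie outside the expansion, whereas the formal theory of \cite{bnz} and the two-photon theory of \cite{azevedo} do include pairs. Extending the present construction to these processes remains open.

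\begin{thebibliography}{99}
\bibitem{dirac31} P.~A.~M. Dirac, Proc. Roy. Soc. A \textbf{133} (1931) 60.
\bibitem{weinberg} S. Weinberg, Phys. Rev. \textbf{138} (1965) B988.
\bibitem{schwinger} J. Schwinger, Phys. Rev. \textbf{144} (1966) 1087.
\bibitem{zwanziger} D. Zwanziger, Phys. Rev. D \textbf{3} (1971) 880.
\bibitem{milton} K.~A. Milton, Rep. Prog. Phys. \textbf{69} (2006) 1637, arXiv:hep-ex/0602040.
\bibitem{cabibbo} N. Cabibbo and E. Ferrari, Nuovo Cimento \textbf{23} (1962) 1147.
\bibitem{anwar} K. Anwar, \emph{On the Quantization of the Electromagnetic Field with Magnetic Monopoles}, arXiv preprint (September 2025).
\bibitem{azevedo} D.~O.~R. Azevedo, O.~M. Del Cima, T.~S. Dias and E.~D. Pereira, \emph{The quantum electrodynamics for dyons}, arXiv:2607.25226.
\bibitem{dirac38} P.~A.~M. Dirac, Proc. Roy. Soc. A \textbf{167} (1938) 148.
\bibitem{cownden} B. Cownden and A.~R. Frey, \emph{Variations on the Dirac string}, arXiv:1807.07401.
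\bibitem{df} M. D\"utsch and K. Fredenhagen, Commun. Math. Phys. \textbf{219} (2001) 5, arXiv:hep-th/0001129.
\bibitem{hw} S. Hollands and R.~M. Wald, Commun. Math. Phys. \textbf{223} (2001) 289.
\bibitem{stueckelberg} E.~C.~G. Stueckelberg, Helv. Phys. Acta \textbf{15} (1942) 23; R.~P. Feynman, Phys. Rev. \textbf{80} (1950) 440.
\bibitem{eg} H. Epstein and V. Glaser, Ann. Inst. H. Poincar\'e A \textbf{19} (1973) 211.
\bibitem{hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer (1990).
\bibitem{bdh} C. Brouder, N.~V. Dang and F. H\'elein, Studia Math. \textbf{232} (2016) 201.
\bibitem{speer} E.~R. Speer, J. Math. Phys. \textbf{9} (1968) 1404.
\bibitem{bf} R. Brunetti and K. Fredenhagen, Commun. Math. Phys. \textbf{208} (2000) 623.
\bibitem{dirac48} P.~A.~M. Dirac, Phys. Rev. \textbf{74} (1948) 817.
\bibitem{bnz} R.~A. Brandt, F. Neri and D. Zwanziger, Phys. Rev. D \textbf{19} (1979) 1153.
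\bibitem{lechner} K. Lechner and P.~A. Marchetti, Nucl. Phys. B \textbf{569} (2000) 529, arXiv:hep-th/9906079.
\bibitem{gamberg} L. Gamberg and K.~A. Milton, Phys. Rev. D \textbf{61} (2000) 075013, arXiv:hep-ph/9910526.
\bibitem{terning} J. Terning and C.~B. Verhaaren, JHEP \textbf{03} (2019) 177.
\bibitem{aggarwal} A. Aggarwal, S. Chakrabarti and M. Raman, \emph{Monopoles, Clarified}, arXiv:2504.16673.
\bibitem{johnson} P.~R. Johnson and B.~L. Hu, \emph{Worldline Influence Functional: Abraham-Lorentz-Dirac-Langevin Equation from QED}, arXiv:quant-ph/0012135.
\bibitem{mogull} G. Mogull, J. Plefka and J. Steinhoff, JHEP \textbf{02} (2021) 048, arXiv:2010.02865.
\bibitem{kim} J.-H. Kim, \emph{Worldline Formalism in Phase Space}, arXiv:2509.06058.
\end{thebibliography}

\end{document}
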